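# FINITE BASES AND FINITE MODELS FOR TWO-SIDED SELF-DISTRIBUTIVITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every variety of groupoids satisfying $x(yz)=(xy)(xz)$ and $(xy)z=(xz)(yz)$ is finitely based, and that every finitely generated groupoid satisfying these laws is residually finite. The word problem is therefore uniformly solvable in all such varieties.

*Key words:* distributive groupoid, medial law, finite basis, residual finiteness, word problem.

*MSC:* 20N02, 08B05, 08A50, 16Y60.

Suppose that some algebraic laws are fixed, and that we may impose further identities, or relations between generators. One would like to know whether infinitely many new identities can ever be needed, and whether an algorithm can recognize the consequences of finitely many identities and relations. For associativity alone, both answers are unfavourable. For associativity together with commutativity, both are favourable, by theorems of Perkins [18] and Mal'cev [16].

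A *groupoid* is a set with one binary operation. It is called *distributive* if it satisfies
$$x(yz)=(xy)(xz),\qquad (xy)z=(xz)(yz),\tag{D}$$
that is, if all translations $L_a:x\mapsto ax$ and $R_a:x\mapsto xa$ are endomorphisms. These laws were studied by Burstin and Mayer [4], and their general theory was developed by Ježek, Kepka and Němec [12]. There are two main sources of examples. The first consists of the distributive quasigroups, which come from commutative Moufang loops [2], [22]. The second consists of the *binary modes*, defined by $xx=x$ and the medial law $(xy)(zu)=(xz)(yu)$. These include weighted means, semilattices, normal bands and medial quandles.

Evans [7] answered both questions positively for commutative Moufang loops. Kepka and Němec [13] took up the finite basis question for distributive groupoids in 1981, and extended his theorem to special classes of them. Among binary modes, the commutative varieties were classified in [8]. Work on the non-commutative case has concentrated on particular identities and on a lower part of the lattice of varieties, see [6], [21]. As far as we know, both questions have remained open for (D), and even for binary modes. One obstacle is that, unlike finitely generated commutative Moufang loops, finitely generated binary modes need not satisfy the ascending chain condition on congruences (see the final remarks).

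Here we settle both questions.

**Proposition.** *(i) Every variety of distributive groupoids is finitely based. In particular, there are only countably many such varieties, and every finite distributive groupoid has a finite basis of identities.*

*(ii) Every finitely generated distributive groupoid is residually finite.*

*(iii) There is an algorithm which, given finitely many identities and a finite presentation, solves the word problem of the distributive groupoid they define.*

Along the way we show that every identity of binary modes is equivalent to identities in two variables.

Section 1 replaces binary modes with semimodules over a semiring of polynomials, and proves the cancellation lemma on which the arguments rest. Section 2 constructs finite quotients of these semimodules. Section 3 treats the identities of binary modes. Section 4 collects what we need about quasigroups, and Section 5 deduces the general results.

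## 1. The semiring of positive polynomials

We put $s=1-t$ in $\mathbf Z[t]$, and call $s^{n-k}t^k$ a *monomial of degree $n$*.

**Definition.** We denote by $P$ the subsemiring of $\mathbf Z[t]$ consisting of $0$ and of the polynomials that are positive on the open interval $(0,1)$.

The points $0$ and $1$ will be called the *ends*. Exchanging $s$ and $t$ exchanges them. The letter $K$ stands for a positive integer, and the letters $\varepsilon,\eta$ always stand for elements of $stP$. The first assertion below is a case of Pólya's theorem [20].

**Lemma 1.1.** *Let $f$ be a nonzero element of $P$, and let $g\in\mathbf Z[t]$.*

*(i) For $n$ large, $f$ is a sum of monomials of degree $n$.*

*(ii) If $g/f$ has at $0$ a finite limit which is at most $1$, then $f-s^ng\in P$ for $n$ large.*

*(iii) If $g/f$ has finite limits at both ends, then $Kf-g\in P$ for $K$ large. If both limits are at most $1$, then $(1+Kst)f-g\in P$ for $K$ large.*

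*Proof.* (i) After dividing by a monomial, we may assume that $f=\sum f_jt^j$ is positive on $[0,1]$. Expand $t^j=t^j(s+t)^{n-j}$. The coefficient of $s^{n-k}t^k$ in $f$ is then the integer
$$\binom nk\sum_j f_j\,\frac{k(k-1)\cdots(k-j+1)}{n(n-1)\cdots(n-j+1)}.$$
The sum is $f(k/n)+O(1/n)$, uniformly in $k$, so it is positive for $n$ large.

(ii) For some $m$, the function $s^mg/f$ has no pole in $[0,1]$. It is therefore bounded above there by some $1+Kt$. On $(0,1)$ we have $s^K(1+Kt)\le(1-t^2)^K<1$, so every $n\ge m+K$ works.

(iii) The function $h=g/f$ has no pole in $[0,1]$, and neither has $(h-h(0)s-h(1)t)/st$. So both functions are bounded. ∎

A *semimodule* will mean a $P$-semimodule, that is, a commutative monoid on which $P$ acts linearly. Every semimodule is a binary mode under $a*b=sa+tb$. The free semimodule $P^{(X)}$ consists of the *forms* $p=\sum_{x\in X}p_xx$ with coefficients in $P$ and finite support. The *mass* of $p$ is $\sum p_x$. The forms of mass $1$ make a subgroupoid, denoted by $F(X)$.

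The next two statements belong to the linear representation theory of Ježek and Kepka [9]. We prove the first one by viewing the application of a law at a given address as an operator on terms, as in [5].

**Proposition 1.2.** *The groupoid $F(X)$ is the free binary mode on $X$.*

*Proof.* Address the leaves of a term by words in $0$ (left) and $1$ (right), and call the number of $1$'s the *weight* of an address. A leaf labelled $x$ with an address of length $n$ and weight $k$ contributes $s^{n-k}t^kx$ to the value of the term in $F(X)$. Call a term *complete of depth $n$* if its set of leaves is $\{0,1\}^n$.

The monomials of degree $n$ are linearly independent, and $1=\sum_k\binom nk s^{n-k}t^k$. So Lemma 1.1(i) shows that every element of $F(X)$ is the value of a complete term.

Using $x=xx$, we can expand any two terms into complete terms of the same depth $n$. If their values agree, the expansions differ by a permutation of the leaves that preserves weight. It remains to see that all such permutations lie in the group $\Gamma_n$ generated by the applications of the medial law.

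This is clear for $n\le2$. For $n\ge3$, by induction, $\Gamma_n$ contains the transposition of any two addresses with the same weight and the same first digit. Applying the law at the root exchanges $01\gamma$ with $10\gamma$ for every $\gamma$. Conjugation by this involution turns a transposition $(00\beta,\,01\gamma)$ into $(00\beta,\,10\gamma)$, and $(11\beta,\,10\gamma)$ into $(11\beta,\,01\gamma)$. The first type exists in weights $1,\dots,n-2$, and the second in weight $n-1$. So, in each weight, the transpositions in $\Gamma_n$ generate the full symmetric group. ∎

**Lemma 1.3.** *Let $\theta$ be a congruence on $F(X)$, and let $\sim_\theta$ be the semimodule congruence it generates on $P^{(X)}$. Then $\sim_\theta$ restricts to $\theta$ on $F(X)$. In particular, every finitely generated binary mode embeds in a finitely generated semimodule.*

*Proof.* The relation $\sim_\theta$ is the equivalence generated by the pairs $(\lambda p+r,\lambda q+r)$ with $p\mathrel\theta q$, $\lambda\in P$ and $r\in P^{(X)}$. The two members of such a pair have the same mass. If this mass is $1$ and $z$ is a new variable, then $\lambda z+r$ is the value of a term, by Proposition 1.2. Substituting $p$ and $q$ for $z$ shows that the pair lies in $\theta$. ∎

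**Definition.** For $a,b$ in a semimodule, we write $a\le b$ if $b=a+c$ for some $c$. We write $a\sqsubseteq b$ if $a\le(1+\varepsilon)b$ for some $\varepsilon$ in $stP$.

Both relations are preorders compatible with addition and with multiplication by scalars. Every element of $P$ is below some integer, so $\varepsilon$ may be taken of the form $Kst$. Since $(1-st)^K(1+Kst)\le1$, we see that
$$a\sqsubseteq b\quad\text{implies}\quad(1-st)^Ka\le b\ \text{ for some }K.\tag{1.1}$$

Addition in a semimodule need not be cancellative. However, certain summands that vanish at both ends can always be cancelled.

**Lemma 1.4.** *In a semimodule, each of the following conditions implies $u=v$:*

*(i) $u+\varepsilon w=v+\varepsilon w$ for some $\varepsilon$ and some $w$ with $w\le u$ and $w\le v$;*

*(ii) $u+\varepsilon u=v+\varepsilon u$ for some $\varepsilon$, and $u\sqsubseteq v$.*

*Proof.* (i) Enlarging $\varepsilon$, we may assume $\varepsilon=nst$ with $n\ge1$. On $(0,1)$, both $1/s$ and $1/t$ exceed $1+st$. So each monomial $\mu$ of degree $n$ satisfies $1/\mu>1+nst$ there, which gives $\varepsilon\mu\le1-\mu$ in $P$.

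Expand $(s+t)^n$ as $1=\mu_1+\dots+\mu_N$, and put
$$u_i=(\mu_1+\dots+\mu_i)v+(\mu_{i+1}+\dots+\mu_N)u.$$
We have $u_{i-1}=\mu_iu+r$ and $u_i=\mu_iv+r$ with $r\ge(1-\mu_i)w\ge\mu_i\varepsilon w$. Multiplying the hypothesis by $\mu_i$ therefore gives $u_{i-1}=u_i$. Hence $u=u_0=u_N=v$.

(ii) By (1.1), some $w=(1-st)^Ku$ is below both $u$ and $v$. We have $u\le2^Kw$, so $u+2^K\varepsilon w=v+2^K\varepsilon w$, and (i) applies. ∎

**Definition.** Let $f\in P$ be nonzero. Its *leading term at $0$* is the lowest term $ct^j$ of its expansion in powers of $t$. We call $j$ the *order* and the positive integer $c$ the *leading coefficient*. The leading term of $0$ is $0$. Leading terms are linearly ordered by comparing their values at small $t>0$. The same notions at the end $1$ are defined using $s$. For forms $u,v$, we write $u\preceq v$ if, for every $x$ and at both ends, the leading term of $u_x$ is at most that of $v_x$.

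By Lemma 1.1(iii), $u\preceq v$ implies $u\sqsubseteq v$.

## 2. Finite quotients

Our goal is to show that finitely generated semimodules are residually finite. We fix a finite set $Y$, a congruence $\sim$ on $P^{(Y)}$, and a form $p$. Until the end of this section, the relations $\le$ and $\sqsubseteq$ between forms refer to their classes modulo $\sim$.

If $u$ and $v$ are equivalent to $p$, so is $su+tv$. We may therefore choose $p$ in its class so that its support $Y_0$ contains the support of every equivalent form. By (1.1), every form $u$ with $u\sqsubseteq p$ then has its support in $Y_0$. We put
$$O=\{u\ ;\ u\sqsubseteq p\sqsubseteq u\},\qquad S=\{r\ ;\ p+r\sqsubseteq p\}.$$

The set $S$ contains every $\varepsilon p$, is closed under addition, and is closed downwards. Hence it is a subsemimodule, and $T=S-S$ is a $\mathbf Z[t]$-submodule of $\mathbf Z[t]^Y$. For $w\in O$ we have $p+r\sqsubseteq w+r$, so
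$$w\in O\ \text{ and }\ w+r\sqsubseteq p\quad\text{imply}\quad r\in S.\tag{2.1}$$

**Definition.** For $f,g$ in $P$, we write $f\approx_n g$ if both are zero, or if both are nonzero and, at each end, one of the following holds:

- both orders are at least $n$;
- the orders are equal, and the leading coefficients are either equal or both at least $n$.

The relation is extended to forms coordinatewise.

Leading coefficients are positive, so they never cancel in a sum. It follows that $\approx_n$ is a semimodule congruence of finite index on $P^{(Y)}$.

**Lemma 2.1.** *There exists $n$ such that $u\in O$ and $u\approx_nu'$ imply $u'\in O$ and $u'-u\in T$.*

*Proof.* Let $m$ exceed the orders, at both ends, of all nonzero coordinates of $p$. Let $B$ be the set of forms with support exactly $Y_0$ whose nonzero coordinates have order at most $m$ at both ends. The subsets
$$\{w\in B\ ;\ p\sqsubseteq w\},\qquad\{w\in B\ ;\ w\not\sqsubseteq p\}$$
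are closed upwards in $(B,\preceq)$. By Dickson's lemma, each is the upward closure of a finite set. Choose $n>m$ larger than all leading coefficients occurring in these two finite sets. Then both subsets are unions of $\approx_n$-classes, and so is $B\cap O$.

Assume $u\in O$ and $u\approx_nu'$. Put $w=u+stp$ and $w'=u'+stp$. We have $w\in B\cap O$ and $w\approx_nw'$, hence $w'\in B\cap O$. This gives $u'\sqsubseteq p$, together with an inequality $p\le(1+\varepsilon)u'+\eta p$. Iterating the latter, we obtain
$$p\le(1+\varepsilon)(1+\eta+\dots+\eta^{j-1})\,u'+\eta^jp.$$
Now $p\le Ku$ for some $K$, and $u,u'$ have the same support. For $j$ large, Lemma 1.1(iii) gives $\eta^jp\le K\eta^ju\le K'st\,u'$ for some integer $K'$. We deduce $p\sqsubseteq u'$, so $u'\in O$.

It remains to study $u'-u=w'-w$. Fix $y\in Y_0$, and let $a$ and $b$ be the orders of $w_y$ at $0$ and at $1$. These are also the orders of $w'_y$. We can write
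$$w'_y-w_y=\alpha\,t^as^{b+1}+\beta\,t^{a+1}s^b+g\,t^{a+1}s^{b+1},$$
where $g\in\mathbf Z[t]$, and $\alpha,\beta$ are the differences of the leading coefficients at $0$ and at $1$. If $\alpha\ne0$, the leading coefficient of $w_y$ at $0$ is at least $n$, and similarly for $\beta$ at $1$.

Consequently, each of the three monomials $\mu$ that occurs with a nonzero factor satisfies $w+\mu y\approx_nw$. So $w+\mu y\in O$, and $\mu y\in S$ by (2.1). Thus $(w'_y-w_y)y\in T$ for every $y$. ∎

The next construction is a variant of the Schützenberger group of semigroup theory; compare the treatment of commutative semigroups in [15].

**Lemma 2.2.** *There exist a submodule $H$ of $T$ and a mapping $\delta:O\to T/H$, constant on $\sim$-classes, such that*

*(i) $\delta(u')=\delta(u)+(u'-u)$ whenever $u,u'\in O$ and $u'-u\in T$;*

*(ii) $\delta(u)=0$ holds if and only if $u\sim p$.*

*Proof.* Let $H$ consist of the differences $r-r'$ with $r,r'\in S$ and $p+r\sim p+r'$. It is a subgroup of $T$. Multiplying the equivalence by $t$ and adding $sp$ shows that it is a submodule.

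For $u\in O$, there are $\varepsilon$ and $r'$ with $u+r'\sim p+\varepsilon p$, and then $r'\in S$ by (2.1). So we may choose $r,r'\in S$ with $u+r'\sim p+r$, and we put $\delta(u)=r-r'+H$. A second choice $r_1,r_1'$ gives
$$p+r+r_1'\sim u+r'+r_1'\sim p+r_1+r',$$
so $\delta$ is well defined. It is clearly constant on $\sim$-classes, and $\delta(p)=0$. If $u'+r_2'=u+r_2$ with $r_2,r_2'\in S$, then $u'+r'+r_2'\sim p+r+r_2$, which proves (i).

Assume $\delta(u)=0$. Then $r-r'=r_1-r_1'$ for some $r_1,r_1'\in S$ with $p+r_1\sim p+r_1'$. The element $e=r'+r_1=r+r_1'$ of $S$ satisfies
$$u+e\sim p+r+r_1\sim p+e.$$
Since $e\in S$, we have $p+e+c\sim p+\varepsilon p$ for some $c,\varepsilon$. Since $p\sqsubseteq u$ and $u\le Kp$ for some $K$, we have $u+\eta p\sim p+c'$ for some $c',\eta$. We now compute one form in two ways:
$$u+\eta p+e+c\ \sim\ p+\eta p+e+c\ \sim\ p+(\varepsilon+\eta)p,$$
$$u+\eta p+e+c\ \sim\ p+c'+e+c\ \sim\ p+c'+\varepsilon p\ \sim\ u+(\varepsilon+\eta)p.$$
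As $p\sqsubseteq u$, Lemma 1.4(ii) gives $u\sim p$. ∎

We recall that finitely generated modules over a finitely generated commutative ring are residually finite. This follows from Krull's intersection theorem and the finiteness of the residue fields at maximal ideals.

**Proposition 2.3.** *Every finitely generated semimodule is residually finite, and so is every finitely generated binary mode.*

*Proof.* With the above notation, let $q\not\sim p$. If $q\in O$, the coset $\delta(q)$ is not $H$, and we choose a submodule $H'$ of finite index in $\mathbf Z[t]^Y$ that contains $H$ and is disjoint from $\delta(q)$. If $q\notin O$, we take $H'=\mathbf Z[t]^Y$. The set
$$U=\{u\in O\ ;\ \delta(u)\subseteq H'\}$$
contains $p$, omits $q$, and is a union of $\sim$-classes.

By Lemmas 2.1 and 2.2(i), $U$ is also a union of classes for the congruence defined by "$u\approx_nu'$ and $u'-u\in H'$", which has finite index. So the join of the two congruences has finite index and separates $p$ from $q$. The assertion about modes follows from Lemma 1.3. ∎

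## 3. Identities in two variables

By Proposition 1.2, an identity of binary modes is a pair of forms of mass $1$. We first show that it can be imposed one coordinate at a time. Descriptions of subvarieties by binary identities were known in special cases, such as commutative binary modes [8] and Szendrei differential modes [19].

**Proposition 3.1.** *For binary modes, an identity $p=q$ is equivalent to the family of identities*
$$p_x\,y+(1-p_x)z=q_x\,y+(1-q_x)z,$$
*where $x$ ranges over the variables occurring in $p$ or $q$.*

*Proof.* Each identity of the family is obtained from $p=q$ by substituting $y$ for $x$ and $z$ for all other variables.

Conversely, let $X$ be infinite, and let $\theta$ be the fully invariant congruence on $F(X)$ generated by the family. For every variable $x$ and every $b$ in $F(X)$, we have
$$p_xx+(1-p_x)b\ \mathrel\theta\ q_xx+(1-q_x)b.\tag{3.1}$$
Let $x_0,\dots,x_k$ be the variables occurring in $p$ or $q$, with coefficients $p_i$ and $q_i$. In a form of mass $1$, exactly one coefficient takes the value $1$ at $0$, and the others vanish there. So we may number the variables in such a way that $p_0(0)=1$, and $q_i(0)=0$ for $0<i<k$.

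We first move $p$ towards $q$ near the end $0$. Put $d_i=(q_i-p_i)(x_i-x_0)$ and
$$u_i=p+s^n(d_1+\dots+d_i),\qquad r_i=u_{i-1}-s^n\bigl(p_ix_i+(1-p_i)x_0\bigr).$$
For $j\ge1$, the coefficient of $x_j$ in $r_i$ is $(1-s^n)p_j+s^nq_j$, $(1-s^n)p_j$ or $p_j$, according as $j<i$, $j=i$ or $j>i$. The coefficient of $x_0$ is $p_0-s^ng_i$, where
$$g_i=1-p_i+\sum_{0<j<i}(q_j-p_j),\qquad g_i(0)=1.$$
By Lemma 1.1(ii), all $r_i$ lie in $P^{(X)}$ for $n$ large. Since $u_i=r_i+s^n(q_ix_i+(1-q_i)x_0)$, relation (3.1) and Lemma 1.3 give $u_{i-1}\mathrel\theta u_i$. Thus $p$ is $\theta$-equivalent to
$$p'=u_k=(1-s^n)p+s^nq.$$
Exchanging the ends, and exchanging $p$ with $q$, we find that $q$ is $\theta$-equivalent to $q'=(1-t^n)q+t^np$ for $n$ large.

Fix such an $n$. Put $w=s^nq+t^np$ and $\eta=1-s^n-t^n$, an element of $stP$. Then $p'=w+\eta p$ and $q'=w+\eta q$. Summing (3.1) over $x_0,\dots,x_k$ gives $p+kb\sim_\theta q+kb$, hence
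$$p'+k\eta b\ \sim_\theta\ q'+k\eta b.$$
Expanding $(s+t)^{2n}$, we can write $1=s^nf+t^ng$ with $f,g\in P$. We choose $b=s^nfq+t^ngp$, which has mass $1$ and satisfies $b\le Kw$ for some $K$. It follows that $p'+\varepsilon w\sim_\theta q'+\varepsilon w$ with $\varepsilon=Kk\eta$. Lemmas 1.4(i) and 1.3 give $p'\mathrel\theta q'$, so $p\mathrel\theta q$. ∎

We now fix an arbitrary congruence $\Theta$ on $F(\{x,y\})$, and prove that it is finitely generated. The first step is to equalize leading terms.

**Lemma 3.2.** *There is a finitely generated congruence $\theta\subseteq\Theta$ with the following property. For every $(u,v)$ in $\Theta$, there exist $u'\mathrel\theta u$ and $v'\mathrel\theta v$ that have the same leading terms, in both coordinates and at both ends.*

*Proof.* Consider first the coordinate $x$ at the end $0$. Call a pair $(u,v)$ of $\Theta$ *rising* if the leading term of $u_x$ is smaller than that of $v_x$. This forces $u_x(0)=0$ and $u_y(0)=1$. Let $ct^j$ be the leading term of $v_x$ and, if $u_x\ne0$, let $c't^{j+g}$ be that of $u_x$. We attach to the pair an *index*:

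- (a) $(j,c)$ if $u_x=0$;
- (b) $(j,c,g,c')$ if $u_x\neq0$ and $g>0$;
- (c) $(j,c',c-c')$ if $u_x\neq0$ and $g=0$.

By Dickson's lemma, there is a finite set of rising pairs such that each rising pair $(u,v)$ has an index coordinatewise above that of some member $(a,b)$ of the same case. We include this set among the generators of $\theta$.

Mark the parameters of $(a,b)$ with a subscript $0$. Put $e=j-j_0$ in case (a), and $e=j+g-j_0-g_0$ otherwise. At the end $0$, each coordinate of $t^ea$ has a leading term at most that of the corresponding coordinate of $u$. By Lemma 1.1(ii), $u-s^nt^ea$ has its coordinates in $P$ for $n$ large. Lemma 1.3 then gives
$$u\ \mathrel\theta\ u^*=u+s^nt^e(b-a).$$
In the three cases, the leading term of $u^*_x$ at $0$ is respectively
$$c_0t^j,\qquad c_0t^{j+g-g_0},\qquad(c'+c_0-c_0')t^j.$$
It never exceeds $ct^j$. If $(u^*,v)$ is still rising, then case (a) has turned into case (c), or $g$ has decreased, or $g$ remains $0$ and $c-c'$ has decreased. So finitely many steps make the leading terms of the $x$-coordinates agree at $0$.

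If the $x$-coordinates now vanish at $0$, both $y$-coordinates have leading term $1$ there. Otherwise the $y$-coordinates vanish at $0$, and we apply the same procedure to them, using finitely many more generators. They keep vanishing at $0$, so the $x$-coordinates keep the leading term $1$. All leading terms at $0$ now agree.

If some coordinate is zero, the two forms are equal and we have finished. Otherwise we apply the symmetric procedure at the end $1$. It changes the forms by multiples of $t^n$ with $n$ as large as we wish, so it can be made to preserve the leading terms at $0$. ∎

**Proposition 3.3.** *Every congruence on the free binary mode with two generators is finitely generated.*

*Proof.* Call a pair $(u,v)$ of $\Theta$ *level* if $u\ne v$ and $u,v$ have the same leading terms. By Lemma 3.2, it is enough to enlarge $\theta$ by finitely many pairs of $\Theta$ so that it contains all level pairs.

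The coordinates of a level pair are nonzero. At each end, one coordinate of $u$ vanishes and the other has leading term $1$. This divides the level pairs into four *kinds*. Let $ct^i$ and $ds^j$ be the leading terms of the coordinates that vanish at $0$ and at $1$ respectively. Then
$$v-u=t^is^jf\cdot(x-y)\qquad\text{with }f\in\mathbf Z[t].$$
We attach to the pair the element $fA^iB^cC^jD^d$ of the polynomial ring $\mathbf Z[t,A,B,C,D]$. By Hilbert's basis theorem, the ideal generated by the elements attached to one kind is generated by finitely many of them. We add the corresponding pairs to $\theta$, for each of the four kinds.

Let $(u,v)$ be a level pair. Comparing the coefficients of $A^iB^cC^jD^d$, we obtain $f=\sum g_lf_l$ with $g_l\in\mathbf Z[t]$. Here $f_l$ comes from a level pair $(a_l,b_l)\in\theta$ of the same kind, whose parameters $i_l,c_l,j_l,d_l$ are at most $i,c,j,d$ respectively. With $\mu_l=t^{i-i_l}s^{j-j_l}$, this gives
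$$v-u=\sum_l g_l\mu_l(b_l-a_l),\qquad \mu_la_l\preceq u,\quad\mu_lb_l\preceq u.$$
Split each $g_l$ into terms $\pm t^e$, and exchange $a_l$ with $b_l$ when the sign is negative. We arrive at an expression
$$v-u=\sum_{l=1}^N(b'_l-a'_l),$$
in which $a'_l\sim_\theta b'_l$, the forms $a'_l$ and $b'_l$ have the same leading terms, and $a'_l\preceq u$.

For $m\le N$, divide a coordinate of $a'_m-\sum_{l<m}(b'_l-a'_l)$ by the corresponding coordinate of $u$. The quotient has at each end a finite limit which is at most $1$. So, by Lemma 1.1(iii), for $K$ large all the expressions
$$(1+Kst)u+\sum_{l<m}(b'_l-a'_l)-a'_m$$
have their coordinates in $P$. Starting from $(1+Kst)u$, we may therefore replace $a'_1$ by $b'_1$, then $a'_2$ by $b'_2$, and so on. This yields
$$u+Kst\,u\ \sim_\theta\ v+Kst\,u.$$
We have $u\preceq v$, hence $u\sqsubseteq v$. Lemmas 1.4(ii) and 1.3 give $u\mathrel\theta v$. ∎

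**Corollary 3.4.** *The varieties of binary modes satisfy the descending chain condition.*

*Proof.* By Proposition 3.1, such a variety is determined by the congruence it induces on $F(\{x,y\})$. By Proposition 3.3, these congruences satisfy the ascending chain condition. ∎

## 4. Quasigroups

This section contains the part of the argument that is accessible to the methods of [7], [12] and [13]. We claim no novelty for it, and give proofs in the form we need. Quasigroups are regarded as algebras with multiplication and two divisions. We use the following results.

- (Belousov [2], Soublin [22]; see [24, Section 3].) Let $Q$ be a distributive quasigroup and $0$ an element of $Q$. Then $x+y=(x/0)(0\backslash y)$ makes $Q$ a commutative Moufang loop with zero $0$. The maps $\varphi=R_0$ and $\psi=L_0$ are automorphisms of this loop, we have $xy=\varphi x+\psi y$ and $\varphi x+\psi x=x$, and $x+\psi x$ is always central.
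- (Bruck [3].) In a commutative Moufang loop, $x\mapsto-x$ is an automorphism, and $x\mapsto3x$ is an endomorphism with central values. A finitely generated commutative Moufang loop of exponent $3$ is finite.
- (Evans [7].) Every variety of commutative Moufang loops is finitely based.

Thus the centre of $(Q,+)$ is a module over $\Lambda=\mathbf Z[t,t^{-1},s^{-1}]$, with $s$ and $t$ acting as $\varphi$ and $\psi$. Each of its submodules defines a congruence of the quasigroup.

**Proposition 4.1.** *(i) Finitely generated distributive quasigroups are residually finite.*

*(ii) The varieties of distributive quasigroups satisfy the descending chain condition.*

*Proof.* Let $Q$ be generated by $0$ and elements $x_i$. Let $N$ be the submodule of the centre generated by all $3x_i$ and $x_i+\psi x_i$. In $Q/N$, the subloop generated by the $x_i$ has exponent $3$, and both $\psi$ and $\varphi$ act on it as $-1$. It is therefore a subquasigroup, hence all of $Q/N$.

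(i) If there are finitely many $x_i$, then $Q/N$ is finite and $N$ is a finitely generated $\Lambda$-module. The submodules of finite index in $N$ define congruences of finite index on $Q$, and their intersection is trivial.

(ii) Let $Q$ be free on $0,x_1,x_2,\dots$ Every commutative Moufang loop of exponent $3$ is a distributive quasigroup under $-x-y$, so $Q/N$ is the free such loop on the $x_i$. Let $A$ be the free $\Lambda$-module on $e_1,e_2,\dots$, with the operation $sa+tb$. Let $\pi:Q\to A$ be the homomorphism that maps $0$ to $0$ and $x_i$ to $e_i$.

The subloop generated by one $x_i$ and the centre is an abelian group invariant under $\varphi^{\pm1}$ and $\psi^{\pm1}$, hence a $\Lambda$-module. An element of $N$ can thus be written $\sum f_ix_i$ with all $f_i$ in the ideal $(3,1+t)$, and its image under $\pi$ is $\sum f_ie_i$. This proves $N\cap\ker\pi=0$.

A descending chain of varieties gives an ascending chain of fully invariant congruences on $Q$. These are determined by the classes $W_n$ of $0$, which are normal subloops. Every linear endomorphism of $A$, and every endomorphism of $Q/N$, lifts to an endomorphism of $Q$ fixing $0$. Each endomorphism of $Q$ fixing $0$ preserves $W_n$ and $\ker\pi$.

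So $\pi(W_n)$ is a fully invariant submodule of $A$. It has the form $J_nA$ for an ideal $J_n$ of $\Lambda$, and therefore stabilizes. The image of $W_n\cap\ker\pi$ in $Q/N$ is a fully invariant normal subloop, and it stabilizes by Evans's theorem. As $\ker\pi$ embeds in $Q/N$, the sequence $W_n\cap\ker\pi$ stabilizes too. Hence so does $W_n$. ∎

**Lemma 4.2.** *Every cancellative idempotent distributive groupoid $G$ embeds in a quasigroup whose multiplication satisfies all identities of $G$.*

*Proof.* For $a\in G$, the translation $L_a$ is an injective endomorphism fixing $a$. Use it to embed $G$ in a second copy of $G$. In that copy, every equation $ax=b$ with $b$ in the original groupoid has a solution. The same can be done for $xa=b$.

Cancellativity and identities pass to unions of chains. By transfinite iteration, we obtain a cancellative extension, satisfying the identities of $G$, in which all such equations with $a,b\in G$ are solvable. Repeating this construction countably many times and taking the union gives a quasigroup. ∎

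## 5. The general case

It remains to break a distributive groupoid into pieces of the types already considered. The two lemmas below belong to the structure theory of [12] and [10], and are proved here for completeness. Call a groupoid *$3$-nilpotent* if all its products $x(yz)$ and $(xy)z$ have one and the same value.

**Lemma 5.1.** *Every distributive groupoid $G$ is a subdirect product of an idempotent groupoid and a $3$-nilpotent one.*

*Proof.* Put $f(x)=(xx)x=(xx)(xx)$. With $y=xx$, we have $f(x)=y(xx)=(yx)(yx)=f(x)f(x)$. So $f$ maps $G$ onto the set $E$ of idempotents, and it fixes $E$ pointwise.

As translations are endomorphisms, $E$ is a two-sided ideal, and $f(xy)=xf(y)=f(x)y$. It follows that $f(x)f(y)=f(xf(y))=f(f(xy))=f(xy)$. Hence $G$ is a subdirect product of $E$ and of the quotient $G/E$ obtained by collapsing $E$ to a point.

Finally, $(xy)x=(xx)(yx)=((xx)y)f(x)$ lies in $E$, and therefore so does $x(yz)=((xy)x)((xy)z)$. The case of $(xy)z$ is symmetric. ∎

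We shall use the following theorem of Ježek and Kepka [11], for which an equational proof is given in [23]. *Every idempotent distributive groupoid has a congruence whose quotient is medial and whose classes satisfy $xy=yx$ and $x(xy)=y$.*

We write $C^0$ for a groupoid $C$ with an absorbing element adjoined.

**Lemma 5.2.** *A subdirectly irreducible idempotent distributive groupoid $G$ is medial, or cancellative, or of the form $C^0$ with $C$ cancellative.*

*Proof.* Assume that $G$ is not medial. Choose distinct $u,v$ identified by every nontrivial congruence, and put $w=uv$. By the theorem just quoted, $u,v,w$ are distinct, and the product of any two of them is the third. So an endomorphism of $G$ is either injective or identifies all three.

Let $W$ be the set of those $c$ for which neither $L_c$ nor $R_c$ is injective. The translations $L_u$ and $R_u$ are injective, so $u\notin W$.

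Suppose that $L_c$ is not injective, and put $e=cu=cv=cw$. Then
$$eu=(cv)u=(cu)(vu)=ew,\qquad ue=u(cw)=(uc)v=(uv)(cv)=we.$$
Hence $cu\in W$. Symmetrically, if $R_c$ is not injective, then $uc\in W$.

Now let $c\in W$, $d\in G$ and $e=cu=cv$. The kernels of $L_e$ and $R_e$ are congruences containing $(u,v)$, so they contain $(du,dv)$. We obtain
$$(cd)u=e(du)=e(dv)=(cd)v,\qquad(dc)u=(du)e=(dv)e=(dc)v.$$
Together with the symmetric computation, this shows that $cd$ and $dc$ lie in $W$. So collapsing $W$ defines a congruence. It does not identify $u$ with $v$, hence $W$ has at most one element.

If $W$ is empty, all translations are injective. If $W=\{0\}$, then $0$ is absorbing. When $L_c$ is not injective, we have $cu=0=0u$, whence $c=0$; the same holds for $R_c$. Thus the nonzero elements have injective translations, and they form a cancellative subgroupoid. ∎

**Proposition 5.3.** *Every variety of distributive groupoids is finitely based.*

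*Proof.* Associate with such a variety $\mathcal V$ three classes: its $3$-nilpotent members, its binary modes, and the variety of quasigroups whose multiplication belongs to $\mathcal V$. We claim that they determine $\mathcal V$.

Let $\mathcal V'$ have the same three classes, and let $G$ be a subdirectly irreducible member of $\mathcal V$. If $G$ is $3$-nilpotent or a binary mode, it belongs to $\mathcal V'$. Otherwise, by Lemmas 5.1 and 5.2, $G$ is $C$ or $C^0$, with $C$ cancellative and idempotent. Lemma 4.2 gives $C\in\mathcal V'$. If $G=C^0$, then $G$ contains a two-element semilattice $S_2$, which is a binary mode and so belongs to $\mathcal V'$. As $C^0$ is a quotient of $C\times S_2$, we again have $G\in\mathcal V'$. Thus $\mathcal V\subseteq\mathcal V'$, and the claim follows by symmetry.

In $3$-nilpotent groupoids, every term with at least three leaves can be replaced by $x(xx)$. So there are only finitely many varieties of such groupoids. By Corollary 3.4 and Proposition 4.1(ii), the varieties of distributive groupoids therefore satisfy the descending chain condition. Adding the identities of $\mathcal V$ to (D) one at a time, we reach $\mathcal V$ after finitely many steps. ∎

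**Proposition 5.4.** *Every finitely generated distributive groupoid is residually finite.*

*Proof.* It suffices to consider a finitely generated, subdirectly irreducible $G$. If $G$ is $3$-nilpotent, it is finite. If it is a binary mode, Proposition 2.3 applies.

Otherwise $G$ is $C$ or $C^0$, where $C$ is cancellative, idempotent and finitely generated. By Lemma 4.2, $C$ embeds in a finitely generated distributive quasigroup, so it is residually finite by Proposition 4.1(i). Every homomorphism from $C$ onto a finite groupoid $D$ extends to one from $C^0$ onto $D^0$, so $C^0$ is residually finite as well. ∎

**Corollary 5.5.** *There is an algorithm which, given a finite set $\Sigma$ of identities, a finite presentation and two terms in the generators, decides whether the terms are equal in the groupoid so presented within the variety defined by* (D) *and $\Sigma$. In particular, every variety of distributive groupoids has a decidable equational theory.*

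*Proof.* We use McKinsey's argument [17]. Enumerate in parallel the formal consequences of the data, and the finite groupoids that satisfy (D) and $\Sigma$, together with the assignments of the generators that satisfy the relations. If the two terms are equal, the first enumeration will show it. If they are not, the second will, by Proposition 5.4. The last assertion follows from Proposition 5.3. ∎

This completes the proof of the proposition stated in the introduction.

**Remarks.** (i) Proposition 3.3 fails for three generators, so the reduction in Proposition 3.1 is essential to the argument. Let $g:\mathbf N\to\mathbf N$ satisfy $g(0)=0$ and $g(j+1)-g(j)\in\{0,1\}$. For $p,q$ in $F(\{x,y,z\})$, declare $p\mathrel{\theta_g}q$ if $p=q$, or if $p_z=q_z\ne0$ and $t^{g(j)}$ divides $p-q$, where $j$ is the order of $p_z$ at $0$.

A right translation does not increase $j$ and multiplies $p-q$ by $s$. A left translation increases $j$ by at most $1$ and multiplies $p-q$ by $t$. So $\theta_g$ is a congruence. For $j\ge1$, the forms
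$$p=(1-t^j)x+t^jz,\qquad q=p+t^k(1-t^j)(y-x)$$
are $\theta_g$-equivalent exactly when $k\ge g(j)$, so $\theta_g$ determines $g$. Hence there are continuum many binary modes with three generators. All are residually finite, but only countably many are finitely presented or have a solvable word problem.

(ii) The results depend on having both distributive laws, and on the operation being binary. In the one-sided setting, some finitely presented quandles have an unsolvable word problem [1]. For one ternary idempotent entropic operation, there are varieties with no finite basis [14].

The algorithm of Corollary 5.5 comes with no bound on its running time. For binary modes, an effective estimate of the integer $n$ in Lemma 2.1 would be a first step towards such a bound.

## References

[1] J. Belk & R. W. McGrail, *The word problem for finitely presented quandles is undecidable*, Lecture Notes in Comput. Sci. **9160** (2015) 1–13.

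[2] V. D. Belousov, *On the structure of distributive quasigroups*, Mat. Sb. **50** (1960) 267–298.

[3] R. H. Bruck, *A Survey of Binary Systems*, Springer (1958).

[4] C. Burstin & W. Mayer, *Distributive Gruppen von endlicher Ordnung*, J. reine angew. Math. **160** (1929) 111–130.

[5] P. Dehornoy, *Study of an identity*, Algebra Universalis **48** (2002) 223–248.

[6] J. Dudek, *On varieties of groupoid modes*, Demonstratio Math. **27** (1994), no. 3–4.

[7] T. Evans, *Identities and relations in commutative Moufang loops*, J. Algebra **31** (1974) 508–513.

[8] J. Ježek & T. Kepka, *The lattice of varieties of commutative abelian distributive groupoids*, Algebra Universalis **5** (1975) 225–237.

[9] J. Ježek & T. Kepka, *Medial groupoids*, Rozpravy ČSAV **93/2** (1983).

[10] J. Ježek & T. Kepka, *Notes on distributive groupoids*, Comment. Math. Univ. Carolin. **24** (1983) 237–249.

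[11] J. Ježek & T. Kepka, *Distributive groupoids and symmetry-by-mediality*, Algebra Universalis **19** (1984) 208–216.

[12] J. Ježek, T. Kepka & P. Němec, *Distributive groupoids*, Rozpravy ČSAV **91/3** (1981).

[13] T. Kepka & P. Němec, *Distributive groupoids and the finite basis property*, J. Algebra **70** (1981) 229–237.

[14] A. Kravchenko, A. Pilitowska, A. Romanowska & D. Stanovský, *Differential modes*, Internat. J. Algebra Comput. **18** (2008) 567–588.

[15] G. Lallement, *On a theorem of Malcev*, Proc. Amer. Math. Soc. **30** (1971) 49–54.

[16] A. I. Mal'cev, *On homomorphisms onto finite groups*, Uchen. Zap. Ivanov. Gos. Ped. Inst. **18** (1958) 49–60.

[17] J. C. C. McKinsey, *The decision problem for some classes of sentences without quantifiers*, J. Symbolic Logic **8** (1943) 61–76.

[18] P. Perkins, *Bases for equational theories of semigroups*, J. Algebra **11** (1969) 298–314.

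[19] A. Pilitowska, A. Romanowska & D. Stanovský, *Varieties of differential modes embeddable into semimodules*, Internat. J. Algebra Comput. **19** (2009) 669–680.

[20] G. Pólya, *Über positive Darstellung von Polynomen*, Vierteljschr. Naturforsch. Ges. Zürich **73** (1928) 141–145.

[21] A. Romanowska, *Varieties of binary modes*, abstract, Mile High Conference, Denver (2005).

[22] J.-P. Soublin, *Étude algébrique de la notion de moyenne*, J. Math. Pures Appl. **50** (1971) 53–264.

[23] D. Stanovský, *Distributive groupoids are symmetric-by-medial: an elementary proof*, Comment. Math. Univ. Carolin. **49** (2008) 541–546.

[24] D. Stanovský, *A guide to self-distributive quasigroups, or latin quandles*, Quasigroups Related Systems **23** (2015) 91–128.
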